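\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Hur}{\langle\!\langle t\rangle\!\rangle}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Kummer congruences for Welschinger invariants]{Kummer congruences
for Welschinger invariants of the projective plane and space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, modulo powers of an odd prime $p$, the Welschinger
invariants of the projective plane are governed by the Fermat cubic. For
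any number of pairs of conjugate points, they satisfy Kummer congruences
whose multiplier is the square of the trace of Frobenius of this curve.
They tend to $0$ $p$-adically as the number of real points grows if and
only if $p\not\equiv 1 \pmod 3$, and for $p\ge5$ we find the optimal
rate. The same results hold in projective $3$-space, with the curve
$y^2=x^3-x$ and the primes $p\not\equiv1\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Welschinger invariant} $W_2(d,r)$ is a signed count of the real
rational plane curves of degree $d$ through $r$ pairs of conjugate points
and $k=3d-1-2r$ real points \cite{Wel1}. There are similar invariants
$W_3(d,r)$ for space curves \cite{Wel2}. These integers bound the number
of real curves from below, and this has made their size a main object of
study since \cite{IKS1}.

They also have arithmetic properties. Mikhalkin's congruence relates them
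to Gromov--Witten invariants modulo $4$; see \cite{IKS2} for del Pezzo
surfaces and \cite{BG} for space curves. Welschinger \cite{Wel3} proved
that a large power of $2$ divides $W_2(d,r)$ when few of the points are
real. Arroyo, Brugall\'e and L\'opez de Medrano \cite{ABL} found a
recursion computing all the numbers $W_2(d,r)$. They saw large powers of
$2$ throughout their tables, and asked for a geometric reason. All of
this concerns the prime $2$. Other moduli have been studied for some
complex enumerative sequences \cite{GM}, but we know of no published
congruence for Welschinger invariants modulo an odd prime.

\vspace{1ex}
In this paper we show that there are congruences modulo every odd prime
power, and that they are controlled by an elliptic curve with complex
multiplication. Let $p+1-a_p$ be the number of points of the Fermat cubic
$x^3+y^3+z^3=0$ over $\FF_p$. The simplest of our congruences is
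\[
W_2(d,0)\equiv a_p^2 \pmod p \qquad\text{whenever $p=3d-2$ is prime.}
\]
In general, once there are more than $p$ real points, adding $p(p-1)$ of
them multiplies the invariant by $a_p^2$ modulo $p$, for any number of
conjugate pairs. This is the first of a full system of congruences of
Kummer type modulo the powers of $p$ (Theorem \ref{kummer}).

The behaviour of the invariants therefore depends on whether $a_p$
vanishes. If $p\equiv1\pmod3$, they are eventually periodic in $k$ modulo
each power of $p$, and infinitely many of them are prime to $p$. For
every other odd prime, $W_2(d,r)$ is divisible by the largest power of
$p$ dividing $\lfloor (k-1)/p\rfloor!$. For $p\ge 5$ we determine the
best exponent which is valid for all $r$: it is asymptotic to $k/(p-1)^2$
(Theorem \ref{super}). Thus divisibility by growing prime powers also
occurs at $3,5,11,17,\dots$, in degrees which are mostly beyond the
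existing tables. Space curves are treated at the same time, with
$y^2=x^3-x$ in place of the Fermat cubic.

\vspace{1ex}
Our geometric input is Solomon's \emph{open WDVV equations}, see
\cite{HS}, as proved by Chen \cite{Ch} for surfaces and by Chen and
Zinger \cite{CZ1} for threefolds. It is known that inverting a period of
a Frobenius manifold in the sense of \cite{Dub} produces a solution of
such equations \cite{Alm,AL}. We use this relation in the opposite
direction, and invert the generating series of Welschinger invariants.
We then bound the denominators of the inverse series uniformly in the
number of conjugate pairs, and carry this bound back through the
inversion.

The shape of our results is familiar in number theory. Kummer
congruences for the coefficients of elliptic functions were studied by
Carlitz \cite{Car} and Katz \cite{Ka}. Taylor coefficients of modular
forms at CM points show the same contrast between split and non-split
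primes \cite{DG,LS}. Our proofs do not use these results.

\vspace{1ex}
Section \ref{conv} fixes notation. Section \ref{enum} recalls the
invariants and the open WDVV equations, and section \ref{inverse} studies
the inverse series. The congruences are stated in section \ref{cong} and
proved in section \ref{proof}. The last section discusses their meaning
and their limits, and compares them with known values.

\section{Convention}\label{conv}

\subsection{Notation}

Throughout, $n\in\{2,3\}$ is the dimension of the projective space,
$N=n+1$, and $p$ is an odd prime. The $p$-adic valuation is written
$\ord_p$, with $\ord_p0=\infty$. For $m\ge0$ we put
\[
h_m=\prod_{i=0}^{m-1}\Bigl(2\Bigl\lfloor \frac iN\Bigr\rfloor+1\Bigr).
\]
Thus $h_m$ divides $h_{m+1}$, and $h_{Nj}=(1\cdot3\cdots(2j-1))^N$.

\subsection{Power series}

For $A=\ZZ$ or $\ZZ_p$, we denote by $A\Hur$ the ring of \emph{Hurwitz
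series} $\sum_{r\ge0}\alpha_rt^r/r!$ with $\alpha_r\in A$. Such a series
is invertible if its constant term is. If $f\in A\Hur$ and $f(0)=0$, then
\begin{equation}\label{dp}
f^i\in i!\,A\Hur\qquad\text{for all } i\ge0 .
\end{equation}
This follows by induction from $(f^i/i!)'=f'\cdot f^{i-1}/(i-1)!$.

We use Lagrange inversion only in the following form. Suppose that
$s=\sum_{m\ge1}\gamma_mv^m$ with $\gamma_1$ invertible. Then the
coefficient of $s^\nu$ in $v$ is a $\ZZ$-linear combination of products
\begin{equation}\label{lagr}
\gamma_1^{-e}\prod_{m\ge2}\gamma_m^{i_m}
\qquad\text{with } e\ge1 \text{ and }\sum_m (m-1)i_m=\nu-1 .
\end{equation}
For $\nu\ge2$, the only term involving $\gamma_\nu$ is
$-\gamma_1^{-\nu-1}\gamma_\nu$.

\section{Real enumerative problems}\label{enum}

\subsection{Welschinger invariants}

Let $d\ge1$ and $r\ge0$. Take a generic configuration in $\CC P^n$ made
of $r$ pairs of conjugate points and $k$ real points, where
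\[
k=3d-1-2r\ge0\quad\text{if } n=2,\qquad\qquad
k=2d-2r>0\quad\text{if } n=3 .
\]
The integer $W_n(d,r)$ is the signed number of real rational curves of
degree $d$ through these points. It is independent of the configuration
\cite{Wel1,Wel2}. For $n=2$, the sign of a curve is $-1$ raised to the
number of its isolated real nodes.

For $n=3$, conventions in the literature differ by signs depending on $d$
and $r$. We take the signs of the disk invariants of \cite{CZ1},
multiplied by $(-1)^d$ if necessary so that $W_3(1,0)=1$.

It is convenient to index the invariants by the number of real points.
For $k\ge1$ and $r\ge0$ we put
\[
w(k,r)=W_n(d,r)
\]
if $k$ arises from a degree $d$ as above, and $w(k,r)=0$ otherwise. Note
that $w(2,0)=1$ and $w(1,0)=w(1,1)=0$.

\subsection{Open WDVV equations}

We use variables $s,q,t_0,t_2,\dots,t_n$. We write
$\partial_a=\partial/\partial t_a$ for $a\ne1$, and
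$\partial_1=\frac12\theta$ with $\theta=q\,\partial/\partial q$. Let $H$
be the hyperplane class, and let
\[
H^a*H^b=\sum_{\mu=0}^nc_{ab}^\mu H^\mu
\]
be the big quantum product of $\CC P^n$ at the point
$t_2H^2+\dots+t_nH^n$, where curves of degree $e$ have weight
$((-1)^Nq^2)^e$. We need the following standard facts \cite{KM}.
\begin{itemize}
\item The product is commutative and associative with unit $1$, and
$\partial_cc_{ab}^\mu$ is symmetric in $a,b,c$. For $n=2$ one has
$c_{11}^2=1$.
\item At $t_2=\dots=t_n=0$ one has $H*H^a=H^{a+1}$ for $a<n$, and
$H*H^n=(-1)^Nq^2$.
\item All derivatives of $c_{ab}^\mu$ at $t_2=\dots=t_n=0$ lie in
$\ZZ[q]$, since the genus $0$ Gromov--Witten invariants of $\CC P^n$ are
integers.
\end{itemize}

For $n=2$, the \emph{open potential} is
\[
\Omega=t_0s+2\sum_{d,r}W_2(d,r)\,q^d\,\frac{s^k}{k!}\,
\frac{(t_2/2)^r}{r!},\qquad k=3d-1-2r\ge0 .
\]
For $n=3$, it is
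\[
\Omega=t_0s+2\sum_{d,l,r}W_3(d,l,r)\,q^d\,\frac{s^k}{k!}\,
\frac{(t_2/2)^l}{l!}\,\frac{(t_3/2)^r}{r!},\qquad k=2d-l-2r\ge0 .
\]
Here $W_3(d,l,r)\in\QQ$ is the invariant of \cite{CZ1} with $l$ line
insertions and $r$ point insertions, with the sign adjustment made above.
All we need about it is that $W_3(d,0,r)=W_3(d,r)$ for $k>0$. Denoting
derivatives of $\Omega$ by subscripts, put
\[
A_{ab}=\sum_\mu c_{ab}^\mu\Omega_{\mu s}+\Omega_{ab}\Omega_{ss}
-\Omega_{as}\Omega_{bs}.
\]
Clearly $A_{0b}=0$.

\begin{thm}[Solomon, Chen, Chen--Zinger]\label{wdvv}
If $n=3$, then $A_{ab}=0$ for all $a$ and $b$. If $n=2$, then $A_{11}=0$
and $B=0$, where
\[
B=\sum_\mu\bigl(c_{11}^\mu\Omega_{\mu2}-c_{12}^\mu\Omega_{\mu1}\bigr)
+\Omega_{11}\Omega_{2s}-\Omega_{12}\Omega_{1s}.
\]
\end{thm}

The case $n=3$ is the first equation of \cite[Theorem 1.5]{CZ1}, which is
unchanged under $q\mapsto-q$. For $n=2$, the coefficients of the two
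equations are the two recursions of Solomon for $\CC P^2$. They are
proved in \cite{Ch}, and written with Welschinger's signs in
\cite[Section 3]{CZ2}.

For $n=2$ one also has $A_{12}=0$. Indeed, expanding both sides shows
that $\partial_2A_{11}-\partial_1A_{12}=\partial_sB$. Hence
$\partial_1A_{12}=0$, and $A_{12}$ has no term of degree $0$ in $q$.

\section{The inverse series}\label{inverse}

The series that we study is
\[
v(s,t)=\sum_{k\ge2,\ r\ge0}w(k,r)\,\frac{s^{k-1}}{(k-1)!}\,
\frac{t^r}{r!}.
\]
Since $w(2,0)=1$, it can be inverted with respect to $s$. We write
\begin{equation}\label{bm}
s=\sum_{m\ge1}b_m(t)\,\frac{v^m}{m!}.
\end{equation}

\begin{prop}\label{inv}
For all $m\ge1$ the following statements hold.
\begin{enumerate}
\item One has $b_m\in h_{m-1}\ZZ\Hur$.
\item If $m\equiv1\pmod N$ then $b_m(0)=(-1)^{m-1}h_{m-1}$. Otherwise
$b_m(0)=0$.
\item If $m\equiv-1\pmod N$ then $b_m'(0)=\pm h_m$.
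\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the inverse of $\Omega_s$ satisfies linear equations.}
Put $\lambda=\Omega_s$ and $u=(\lambda-t_0)/2$. The series $u$ has no
constant term, and its coefficient of $s$ is $q$. So we can solve for
$s$, and obtain
\[
s=S\in\QQ[q^{\pm1}][[u,t_2,\dots,t_n]].
\]
We regard $S$ as a function of $\lambda,q,t_0,t_2,\dots,t_n$. Then
$\partial_0=-\partial_\lambda=-\frac12\partial_u$ on $S$ and on its
derivatives. The chain rule gives
$\partial_aS=-\Omega_{as}/\Omega_{ss}$, and then
\[
\partial_b\partial_aS
=\Bigl(\partial_b-\frac{\Omega_{bs}}{\Omega_{ss}}\partial_s\Bigr)
\Bigl(-\frac{\Omega_{as}}{\Omega_{ss}}\Bigr)
=\frac1{\Omega_{ss}}\,\partial_s
\Bigl(\frac{\Omega_{as}\Omega_{bs}}{\Omega_{ss}}-\Omega_{ab}\Bigr).
\]
If $A_{ab}=0$, the last bracket equals
$-\sum_\mu c_{ab}^\mu\partial_\mu S$. As
$\Omega_{ss}^{-1}\partial_s=\partial_\lambda$, the series
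\[
F_{ab}=\partial_a\partial_bS-\partial_0\sum_\mu c_{ab}^\mu\partial_\mu S
\]
then vanishes. This covers all cases except $n=a=b=2$. In that case, the
symmetry of $\partial_cc^\mu_{ab}$ and the associativity of the quantum
product give
\[
0=\partial_1F_{12}-\partial_2F_{11}
=\partial_0\sum_\mu\bigl(c_{11}^\mu F_{\mu2}-c_{12}^\mu F_{\mu1}\bigr)
=\partial_0F_{22}.
\]
Hence $F_{22}$ does not depend on $u$. Now write
$2\partial_aS=\sum_{m\ge0}y_{a,m}u^m/m!$. We have shown that
\begin{equation}\label{lin}
2\partial_b\,y_{a,m}=-\sum_\mu c_{ab}^\mu\,y_{\mu,m+1}
\end{equation}
for all $a,b$ if $m\ge1$, and also for $m=0$ if $b=1$.

\smallskip
\emph{Step 2: the values at $t_2=\dots=t_n=0$.}
At this point, equation \eqref{lin} with $b=1$ reads
\[
y_{a+1,m+1}=-\theta y_{a,m}\quad(a<n),\qquad\qquad
y_{0,m+1}=-(-1)^Nq^{-2}\,\theta y_{n,m}.
\]
The initial values are $y_{a,0}=-2\Omega_{as}/\Omega_{ss}$, taken at
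$s=0$. So $y_{0,0}=-q^{-1}$. For $a\ge1$, the relation between $k$ and
$d$ shows that $y_{a,0}=0$, except possibly for $(n,a)=(3,2)$. In that
case numerator and denominator both come from degree $1$, and $y_{2,0}$
is independent of $q$. Thus $\theta y_{a,0}=0$ for all $a\ge1$. By
induction we get, for $m\ge1$ and $j=\lfloor m/N\rfloor$,
\begin{equation}\label{init}
y_{a,m}=\begin{cases}
-(-1)^{Nj}\,h_m\,q^{-2j-1}&\text{if } a\equiv m\pmod N,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\smallskip
\emph{Step 3: conjugate pairs.}
Set $q=1$ and $t_n=2t$, and set $t_2=0$ if $n=3$. The $c_{ab}^\mu$ become
elements of $\ZZ\Hur$. Equation \eqref{lin} with $b=n$ becomes
\[
\frac{d}{dt}\,y_{a,m}=-\sum_\mu c_{an}^\mu\,y_{\mu,m+1}\qquad(m\ge1).
\]
We claim that, for all $a$ and all $m\ge1$, the $r$-th derivative of
$y_{a,m}$ at $t=0$ lies in $h_m\ZZ$. For $r=0$ this follows from
\eqref{init}. The inductive step follows from the Leibniz rule, since
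$h_m$ divides $h_{m+1}$. Therefore $y_{a,m}\in h_m\ZZ\Hur$ for $m\ge1$.

Write $S=\sum_{m\ge0}\sigma_m(t)u^m/m!$. Then $\sigma_m=-y_{0,m-1}$ and
$\sigma_m'=y_{n,m}$ for $m\ge1$. So the three statements hold for
$\sigma_m$ when $m\ge2$. Finally $u=v+u_0$, where
$u_0=\sum_{r\ge2}w(1,r)t^r/r!$, so that
\[
b_m=\sum_{i\ge0}\sigma_{m+i}\,\frac{u_0^i}{i!}.
\]
In particular $b_m\equiv\sigma_m$ modulo $t^2$. Together with \eqref{dp},
this gives the three statements for $b_m$ when $m\ge2$. For $m=1$ they
hold because $1/b_1=\sum_rw(2,r)t^r/r!$.
\end{proof}

\begin{exa}
At $t=0$, equation \eqref{bm} and its inverse begin as follows:
\begin{align*}
n=2:&& s&=v-\frac{v^4}{4!}+27\,\frac{v^7}{7!}-\cdots,&
v&=s+\frac{s^4}{4!}+8\,\frac{s^7}{7!}+\cdots,\\
n=3:&& s&=v+\frac{v^5}{5!}+81\,\frac{v^9}{9!}+\cdots,&
v&=s-\frac{s^5}{5!}+45\,\frac{s^9}{9!}-\cdots.
\end{align*}
We recover $W_2(3,0)=8$, $W_3(3,0)=-1$ and $W_3(5,0)=45$.
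\end{exa}

The integer $h_{m-1}$ cancels almost all of the odd part of $m!$.

\begin{lem}\label{log}
For all $m\ge1$ one has
$\ord_p(m!/h_{m-1})\le\lfloor\log_pm\rfloor$. Hence
\[
b_m/m!\in p^{-\lfloor\log_pm\rfloor}\,\ZZ_p\Hur .
\]
\end{lem}

\begin{proof}
The valuation in question is the sum, over $P=p,p^2,\dots$, of
\[
\delta_P=\lfloor m/P\rfloor-
\#\bigl\{\,0\le i\le m-2\ :\ P\text{ divides }2\lfloor i/N\rfloor+1\bigr\}.
\]
Clearly $\delta_P\le0$ if $P>m$, so it is enough to show that
$\delta_P\le1$. The integers $i\ge0$ such that $P$ divides
$2\lfloor i/N\rfloor+1$ form blocks of $N$ consecutive integers, repeated
with period $NP$. The first block starts at $N(P-1)/2\le2P-2$. So the
$a$-th of these integers is at most $(a+1)P-2$. Consequently at least
$\lfloor m/P\rfloor-1$ of them are at most $m-2$.
\end{proof}

\section{Congruences}\label{cong}

\subsection{Two elliptic curves}

Let $E$ be the Fermat cubic $x^3+y^3+z^3=0$ if $n=2$, and the cubic
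$y^2z=x^3-xz^2$ if $n=3$. Put
\[
a_p=p+1-\#E(\FF_p).
\]
We recall a classical result, for which we refer to \cite{BEW}.

\begin{thm}[Gauss, Jacobi]\label{gauss}
If $p\not\equiv1\pmod N$, then $a_p=0$. If $p=Nj+1$, then
$a_p\equiv\pm\binom{2j}{j}\pmod p$, and in particular $p$ does not divide
$a_p$.
\end{thm}

\subsection{Congruences for Welschinger invariants}

We can now state our two main results. Both hold for $n=2$ and $n=3$.

\begin{thm}\label{kummer}
Let $p$ be an odd prime. For all $m\ge1$, $r\ge0$ and $k>mp$, one has
\[
\sum_{i=0}^m\binom mi(-a_p^2)^{m-i}\,w\bigl(k+ip(p-1),r\bigr)
\equiv0\pmod{p^m}.
\]
Moreover $w(p+1,0)\equiv a_p^2\pmod p$.
\end{thm}

\begin{thm}\label{super}
Let $p$ be an odd prime with $p\not\equiv1\pmod N$.
\begin{enumerate}
\item For all $k\ge1$ and $r\ge0$, one has
\[
\ord_pw(k,r)\ \ge\ \ord_p\Bigl(\Bigl\lfloor\frac{k-1}p\Bigr\rfloor!\Bigr).
\]
\item If $p\ge5$, then
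\[
\liminf_{k\to\infty}\ \inf_{r\ge0}\frac{\ord_pw(k,r)}k=\frac1{(p-1)^2}
\qquad\text{and}\qquad
\liminf_{k\to\infty}\frac{\ord_pw(k,0)}k=\frac2{p^2-1}.
\]
\end{enumerate}
\end{thm}

Theorem \ref{kummer} implies a congruence with two terms, like the usual
form of Kummer's congruence for Bernoulli numbers.

\begin{cor}\label{two}
For all $m\ge1$, $r\ge0$ and $k>mp$, one has
\[
w\bigl(k+p^m(p-1),r\bigr)\equiv a_p^{2p^{m-1}}\,w(k,r)\pmod{p^m}.
\]
\end{cor}

\begin{proof}
Let $\tau$ be the shift of $k$ by $p(p-1)$, and put $\nabla=\tau-a_p^2$.
By Theorem \ref{kummer}, $p^{\min(i,m)}$ divides $(\nabla^iw)(k,r)$ when
$k>mp$. Now expand $\tau^{p^{m-1}}=(a_p^2+\nabla)^{p^{m-1}}$, and use
that $\ord_p\binom{p^{m-1}}i\ge m-i$ for $i\ge1$.
\end{proof}

\begin{cor}
An odd prime $p$ divides all but finitely many of the numbers $W_n(d,0)$
if and only if $p\not\equiv1\pmod N$. In that case, so does every power
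of $p$.
\end{cor}

\begin{proof}
If $p\equiv1\pmod N$, then
$w(p+1+ip(p-1),0)\equiv a_p^{2i+2}\not\equiv0\pmod p$ for all $i\ge0$.
Otherwise apply Theorem \ref{super}.
\end{proof}

\section{Proof of Theorems \ref{kummer} and \ref{super}}\label{proof}

Put $\beta=b_p(0)$. We first check that
\begin{equation}\label{beta}
-\beta\equiv a_p^2\pmod p .
\end{equation}
If $p\not\equiv1\pmod N$, then $\beta=a_p=0$. If $p=Nj+1$, then
Proposition \ref{inv} gives
\[
\beta=h_{Nj}=\Bigl(\frac{(2j)!}{2^j\,j!}\Bigr)^N
\equiv\Bigl(\frac{(2j)!}{j!}\Bigr)^N \pmod p.
\]
Wilson's theorem gives $i!\,(p-1-i)!\equiv(-1)^{i+1}$, which we use with
$i=2j$. For $N=3$ we get $(2j)!\,j!\equiv-1$, so $-\beta$ and
$\binom{2j}j^2$ are both congruent to $j!^{-6}$. For $N=4$ we get
$(2j)!^2\equiv-1$, so they are both congruent to $-j!^{-4}$. Now
\eqref{beta} follows from Theorem \ref{gauss}.

By Lagrange inversion at $t=0$, the number $w(p+1,0)/p!$ differs from
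$-\beta/p!$ by a $p$-adic integer. This proves the last statement of
Theorem \ref{kummer}.

For the other statements, we compare \eqref{bm} with the equation
\begin{equation}\label{model}
s=y+\beta\,\frac{y^p}{p!},
\end{equation}
which defines a new variable $y$.

\subsection{A ring containing $v$}

Let $R=\ZZ_p\Hur$, and let $I\subset R$ be the ideal of series whose
constant term is divisible by $p$. Put
\[
\cD=\Bigl\{\ \sum_{\nu\ge0}f_\nu\,\frac{y^\nu}{p^{\lfloor\nu/p\rfloor}}
\ :\ f_\nu\in R\ \Bigr\}\ \subset\ R[1/p][[y]].
\]
All topological terms below refer to the $y$-adic topology. The set $\cD$
is the closure of the $R$-algebra generated by $y$ and $y^p/p$. It is
stable under $\partial/\partial y$. We put
\[
\cJ=\{f\in\cD\ :\ f^p\in p\cD\}.
\]
This is a closed ideal of $\cD$. It contains $y$, and it contains $I$ by
\eqref{dp}. Let $\cK\subset\cJ$ be the closure of the ideal generated by
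$I$ and $\cJ^2$.

\begin{lem}\label{pd}
If $f\in\cK$, then $f^p\in p\cK$.
\end{lem}

\begin{proof}
Since $(f+g)^p-f^p-g^p\in pfg\,\cD$, the elements $f\in\cK$ with
$f^p\in p\cK$ form a closed ideal. It contains $p$. By \eqref{dp} it
contains the series of $R$ without constant term, and hence all of $I$.
If $f,g\in\cJ$, then $(fg)^p\in p^2\cD\subset p\cK$, so it contains
$\cJ^2$ as well.
\end{proof}

\begin{prop}\label{ring}
As a series in $y$, the series $v$ belongs to $\cD$.
\end{prop}

\begin{proof}
Put $\cA=\cK$ if $p\equiv1\pmod N$, and $\cA=\cJ$ otherwise. Put
$\tilde b_p=b_p-\beta$, and $\tilde b_m=b_m$ for $m\ne p$. We claim that
\begin{equation}\label{claim}
\tilde b_m\,f^m/m!\in\cA\qquad\text{for all } f\in\cJ\text{ and } m\ge2 .
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose that $m\notin\{p,p+1\}$, and let
$\ell=\lfloor\log_pm\rfloor$. Then $m-p\ell\ge2$. By Lemma \ref{log}, the
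element in \eqref{claim} lies in
$R\,(f^p/p)^\ell f^{m-p\ell}\subset\cJ^2$.
\item If $m=p$, then $\tilde b_p\in I$ and $f^p/p!\in\cD$.
\item If $m=p+1$, the element lies in $b_{p+1}f\cD\subset\cJ$. When
$p\equiv1\pmod N$, Proposition \ref{inv} gives $b_{p+1}\in I$, so the
element lies in $\cK$.
\end{itemize}

Write $v=y+z$. Equations \eqref{bm} and \eqref{model} say that $z$ is a
fixed point of the map
\[
\Phi(z)=b_1^{-1}\Bigl((1-b_1)y-\beta\,\frac{(y+z)^p-y^p}{p!}
-\sum_{m\ge2}\tilde b_m\frac{(y+z)^m}{m!}\Bigr).
\]
This map is a contraction of $yR[1/p][[y]]$, so its fixed point is the
limit of the iterates of $0$. It is therefore enough to show that
$\Phi(z)\in\cA$ whenever $z\in\cA$ has no constant term in $y$.

The series $b_1$ is a unit of $R$, and $1-b_1\in I$. The sum over $m$
lies in $\cA$ by \eqref{claim}. The middle term vanishes unless
$\cA=\cK$. In that case it lies in $\ZZ_p\,z^p/p+z\cD$, which is
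contained in $\cK$ by Lemma \ref{pd}.
\end{proof}

\subsection{The case $p\equiv1\pmod N$}

Here $\beta$ is a $p$-adic unit. Put $c=a_p^2$, and consider the
derivation
\[
D=\frac{\partial}{\partial s}
=\Bigl(1+\beta\,\frac{y^{p-1}}{(p-1)!}\Bigr)^{-1}
\frac{\partial}{\partial y}.
\]
It is continuous, and it preserves both $\ZZ_p[[y]]$ and $\cD$.

\begin{lem}\label{kill}
The operator $\Delta=D^{p^2}-cD^p$ maps $\cD$ into $p\cD$.
\end{lem}

\begin{proof}
On $\FF_p[[y]]$ the operator $D^p$ is a continuous derivation, so
$D^p=gD$ for some $g\in\FF_p[[y]]$. It commutes with $D$, so $Dg=0$ and
$g\in\FF_p[[y^p]]$. Inverting \eqref{model} gives
$y=s-\beta s^p/p!+\cdots$. Hence $g(0)=-\beta$, which equals $c$ in
$\FF_p$ by \eqref{beta}. As $y^p\in p\cD$, it follows that
$D^py\equiv cDy$ modulo $p\cD$. Iterating this, we get
\[
D^{p^2}y\equiv c^pD^py\equiv cD^py\pmod{p\cD}.
\]
So $\Delta y\in p\cD$. We also have $\Delta s=0$. Since
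$y^p/p=(p-1)!\,(s-y)/\beta$, we obtain $\Delta(y^p/p)\in p\cD$.

Now $\Delta$ induces an $R$-linear derivation of $\cD/p\cD$. Therefore it
maps every polynomial in $y$ and $y^p/p$ with coefficients in $R$ into
$p\cD$. The lemma follows by continuity.
\end{proof}

Let $k>mp$. Proposition \ref{ring} and Lemma \ref{kill} give
\[
D^{k-1}\bigl(D^{p(p-1)}-c\bigr)^mv=D^{k-1-mp}\Delta^mv\ \in\ p^m\cD .
\]
Evaluation at $y=0$, that is at $s=0$, maps $\cD$ to $R$. For $\nu\ge1$
it sends $D^\nu v$ to $\sum_rw(\nu+1,r)t^r/r!$. Taking the coefficient of
$t^r/r!$ proves Theorem \ref{kummer} in this case.

\subsection{The case $p\not\equiv1\pmod N$}

Here $\beta=0$ and $y=s$. Proposition \ref{ring} says that, for $k\ge2$,
\[
\ord_pw(k,r)\ \ge\ \ord_p\bigl((k-1)!\bigr)-
\Bigl\lfloor\frac{k-1}p\Bigr\rfloor
=\ord_p\Bigl(\Bigl\lfloor\frac{k-1}p\Bigr\rfloor!\Bigr).
\]
This is statement (1) of Theorem \ref{super}, the case $k=1$ being
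trivial. In particular $p^m$ divides $w(k,r)$ for $k>mp^2$. Since
$a_p=0$, this completes the proof of Theorem \ref{kummer}.

It remains to prove statement (2). From now on $p\ge5$, so that
$p\equiv-1\pmod N$. We use two facts. First, Proposition \ref{inv} gives
\begin{equation}\label{zero}
b_p(0)=b_{p+1}(0)=0 .
\end{equation}
Second, for $m\notin\{p,p+1\}$ one has
\begin{equation}\label{slope}
\lfloor\log_pm\rfloor\le\frac{m-1}{p+1},
\qquad\text{with equality only for } m=1 \text{ and } m=p+2 .
\end{equation}

\subsubsection{A lower bound valid for all $r$}

Put $\alpha=(p-2)/(p-1)^2$, and note that $\alpha>1/(p+1)$. Consider a
product \eqref{lagr} with $\gamma_m=b_m/m!$ and $\nu=k-1$.

If $m\notin\{p,p+1\}$, then Lemma \ref{log} and \eqref{slope} give
$\gamma_m^{i_m}\in p^{-e_m}R$ with $e_m\le\alpha(m-1)i_m$. If
$m\in\{p,p+1\}$, then \eqref{zero} and \eqref{dp} give
$\gamma_m^{i_m}\in p^{-e_m}R$ with
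\[
e_m=i_m-\ord_p(i_m!)\le\frac{p-2}{p-1}\,i_m+O(\log k)
\le\alpha(m-1)i_m+O(\log k).
\]
So the coefficient of $s^{k-1}$ in $v$ lies in $p^{-e}R$ for some
$e\le\alpha k+O(\log k)$. Multiplying by $(k-1)!$, we obtain
\begin{equation}\label{low}
\ord_pw(k,r)\ \ge\ \frac k{p-1}-\alpha k-O(\log k)
=\frac k{(p-1)^2}-O(\log k),
\end{equation}
where the implied constant does not depend on $r$.

\subsubsection{Exact valuations}

Let $\gamma_{m,a}$ be the coefficient of $v^mt^a$ in \eqref{bm}. We claim
that
\begin{equation}\label{face}
\ord_p\gamma_{m,a}\ \ge\ -\frac{m-1+2a}{p+1},
\end{equation}
with equality exactly for $(m,a)=(1,0)$, $(p+2,0)$ and $(p,1)$.

By Lemma \ref{log}, one has
$\ord_p\gamma_{m,a}\ge-\lfloor\log_pm\rfloor-\ord_p(a!)$. For $a\ge1$,
\[
\ord_p(a!)\le\frac{a-1}{p-1}\le\frac{2(a-1)}{p+1},
\]
and the last inequality is strict for $a\ge2$. Combine this with
\eqref{slope} if $m\notin\{p,p+1\}$, and with \eqref{zero} otherwise.
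This gives \eqref{face}, with strict inequality outside the three listed
pairs. For these pairs, Proposition \ref{inv} gives
\[
\gamma_{1,0}=1,\qquad \gamma_{p+2,0}=\pm\frac{h_{p+1}}{(p+2)!},\qquad
\gamma_{p,1}=\pm\frac{h_p}{p!}.
\]
All factors in the product defining $h_{p+1}$ are smaller than $p$, so
equality holds. This proves the claim.

Let $\pi$ be a root of $\pi^{p+1}=p$, and substitute $v=\pi V$,
$s=\pi X$ and $t=\pi^2T$. By \eqref{face}, equation \eqref{bm} expresses
$X$ as a series in $V$ and $T$ with coefficients in $\ZZ_p[\pi]$. Its
reduction modulo $\pi$ is
\begin{equation}\label{red}
X=V+\xi V^{p+2}+\eta\,TV^p,\qquad\text{with }\xi,\eta\in\FF_p^\times .
\end{equation}
The inverse series then has coefficients in $\ZZ_p[\pi]$, and it reduces
to the inverse of \eqref{red}. Hence, for $k\ge2$,
\begin{equation}\label{exact}
\ord_pw(k,r)\ \ge\ \ord_p\bigl((k-1)!\,r!\bigr)-\frac{k-2+2r}{p+1},
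\end{equation}
with equality if and only if $X^{k-1}T^r$ occurs in the inverse of
\eqref{red}.

Take $r=0$. The inverse of the polynomial $V+\xi V^{p+2}$ is not a
polynomial, so equality holds in \eqref{exact} for infinitely many $k$.
The right-hand side of \eqref{exact} is
\[
\frac k{p-1}-\frac k{p+1}+O(\log k)=\frac{2k}{p^2-1}+O(\log k).
\]
This proves the second formula of statement (2).

For the first formula, note that by \eqref{lagr} the inverse of
\eqref{red} is an integer combination of the monomials
$\xi^i\eta^rT^rX^{1+(p+1)i+(p-1)r}$. So, when $k-2=(p-1)r$, the
coefficient of $X^{k-1}T^r$ can be computed with $\xi=0$. In
characteristic $p$, the inverse of $X=V+\eta TV^p$ is
\[
V=\sum_{e\ge0}(-\eta T)^{(p^e-1)/(p-1)}X^{p^e}.
\]
Hence equality holds in \eqref{exact} for $k=p^e+1$ and
$r=(p^e-1)/(p-1)$. For these values, $\ord_p((k-1)!)$ and
$(k-2+2r)/(p+1)$ are both equal to $r$. Therefore
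\[
\ord_pw(k,r)=\ord_p(r!)=\frac k{(p-1)^2}+O(\log k).
\]
Together with \eqref{low}, this completes the proof of Theorem
\ref{super}. \qed

\section{Further remarks}

\subsection{Where the elliptic curves come from}

The following interpretation is not used in the proofs. The series $S$ of
section \ref{inverse} satisfies the differential equations of the periods
of the quantum cohomology of $\CC P^n$, and it is expanded at
$\lambda=0$. For $n=2$ these periods are related to elliptic modular
forms \cite{Mi}. The mirror of $\CC P^n$ is the function
\[
x_1+\dots+x_n+\frac1{x_1\cdots x_n},
\]
and its zero fibre is a finite quotient of an open subset of the Fermat
hypersurface of degree $N$ in $\CC P^n$. For $n=2$ this is the curve $E$.
For $n=3$ it is the Fermat quartic surface, which has complex
multiplication by $\QQ(i)$, like $E$. The good primes for which the
Welschinger invariants tend to $0$ are thus the supersingular primes of
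this fibre.

\subsection{What is not proved here}

We prove nothing at the prime $2$, so the question of \cite{ABL} is not
answered here in its original form. The numbers $h_m$ are odd, and Lemma
\ref{log} fails for $p=2$. We only note that the Fermat cubic is
supersingular at $2$, in agreement with the pattern above. Our
congruences also do not decide, for every $(d,r)$, whether $W_2(d,r)$
vanishes.

\subsection{Some computations}

All values of $W_n(d,r)$ below are taken from \cite[Section 7.3]{ABL}.
The table illustrates the congruence $w(p+1,0)\equiv a_p^2\pmod p$.
\[
\begin{array}{|c|c|c|r|c|c|}
\hline
n&p&d&W_n(d,0)&a_p^2&\text{common residue modulo }p\\ \hline
2&7&3&8&1&1\\
2&13&5&18264&25&12\\
2&19&7&792731520&49&11\\ \hline
3&5&3&-1&4&4\\
3&13&7&-14589&36&10\\
3&17&9&17756793&4&4\\ \hline
\end{array}
\]

For $n=3$, $p=5$ and $k=6$, Corollary \ref{two} gives
\[
W_3(13,0)=426876362998821\equiv4\,W_3(3,0)\pmod5 .
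\]
The hypothesis $k>p$ cannot be dropped, since $W_3(11,0)=-58445425017$
is not congruent to $4\,W_3(1,0)$ modulo $5$.

For $n=2$, Theorem \ref{super} says that $W_2(d,r)$ is divisible by $3$
if there are at least $10$ real points, by $9$ if there are at least
$19$, and by $5$ if there are at least $26$. This agrees with the tables
of \cite{ABL}. Only one of their entries has $26$ real points, namely
$W_2(9,0)=248962406889600$. For the next prime, the theorem shows that
$11$ divides $W_2(d,0)$ for all $d\ge41$.

\end{document}
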